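\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Invariant line fields and orthogonal projections]{On invariant line fields of rational functions and orthogonal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Levin's theorem that ergodic invariant line fields on a Julia set, under a restriction on their support, are recovered from finitely many holomorphic line fields. The approximating fields are the phases of the orthogonal projections of one vector to a decreasing sequence of subspaces, so their convergence comes from Pythagoras' theorem. The argument is the same for all rational maps, and it also leads to convergence almost everywhere.
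\end{abstract}

\maketitle

\section{Introduction}

The study of invariant line fields is motivated by the following conjectures, the second of which implies the first \cite{MSS}, \cite{MS}.

\begin{conj}
In each degree $d\ge2$, hyperbolic maps are dense among rational maps.
\end{conj}

\begin{conj}
Only flexible Latt\`es maps have an invariant line field on the Julia set.
\end{conj}

Let $f$ be a rational function of degree at least two, with Julia set $J$, Fatou set $F$ and postcritical set $P$ (the closure of the forward orbits of the critical values). Put
$$f^*\nu=(\nu\circ f)\frac{|f'|^2}{(f')^2},\qquad (Tg)(x)=\sum_{f(y)=x}\frac{g(y)}{f'(y)^2}.$$
By change of variables, $f^*$ on $L_\infty(J)$ is the adjoint of the Ruelle--Thurston operator $T$ on $L_1(J)$. We call $\nu\in L_\infty(J)$ \emph{invariant} if $f^*\nu=\nu$. An \emph{invariant line field} is an invariant $\mu\ne0$ whose modulus takes only the values $0$ and $1$. It is \emph{ergodic} if its support $E=\{|\mu|=1\}$ does not split into two completely invariant sets of positive area.

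Integrals are taken with respect to area, and over $J$, unless indicated otherwise. All sets are measurable, and null sets are ignored. Convergence in measure refers to spherical area; equivalently, it is convergence in area on bounded sets.

For many maps, invariant line fields are ruled out by the geometric methods of \cite{Mc}. An analytic approach through $T$ was developed by Levin \cite{L1} and Makienko \cite{Mak}; see \cite{CM} for its relation to mean ergodic theorems. In \cite{L2}, Levin used $T$ to describe what a line field must look like if it exists. His description depends on the following notion.

\begin{definition}[\cite{L2}]
Let $P\cap J\subset K\subset J$ and $f(K)\subset K$, and put $K'=f^{-1}(K)\setminus K$. The set $K$ is fundamental if $K$ and $K'$ have positive area and almost every orbit in $J$ enters $K$.
\end{definition}

Throughout, $K_1\supset K_2\supset\cdots$ are given fundamental sets, and
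$$K_\infty=\bigcap_nK_n,\qquad K_{\pm\infty}=\bigcup_{j\ge0}f^{-j}(K_\infty),\qquad D_n=K_n'\setminus f^{-1}(K_\infty).$$
(The last set is written $K_n'\setminus K_\infty'$ in \cite{L2}.) Call a set $W$ \emph{wandering} if the sets $f^{-j}(W)$, $j\ge0$, are disjoint, and denote their union by $W^\sharp$. For a function $\alpha$ on $W$ put
$$\alpha^\sharp=(f^j)^*\alpha\ \text{ on }f^{-j}(W),\qquad \alpha^\sharp=0\ \text{ off }W^\sharp.$$
The sets $K_n'$ and $D_n$ are wandering, and $(K'_n)^\sharp=J\setminus K_n$. To a function $\psi$ we associate
$$r=r_\psi=\sum_{j\ge0}T^j\psi,\qquad \sigma=\frac{|r|}{r},\qquad \sigma_n=(\sigma|_{D_n})^\sharp,$$
with $\sigma=0$ where $r=0$.

The main theorem of \cite{L2} says that an ergodic invariant line field vanishing on $K_{\pm\infty}$ is, on its support and up to rotation, the limit of $\sigma_n$ for some $\psi$ from a finite list. We reprove it as Theorem \ref{main}. For quadratic polynomials the list has one element, and our results read as follows (compare \cite[Corollary 1.5]{L2}).

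\begin{coro}\label{quad}
Let $f(z)=z^2+c$ and $\psi(x)=1/(x-c)$. The limit $\ell=\lim_n\int_{D_n}|r|$ exists. It is positive if and only if $f$ has an invariant line field $\mu$ vanishing on $K_{\pm\infty}$. In that case, after a rotation of $\mu$, we have $\ell=\int\mu\psi$, and $\sigma_n\to\mu$ both weak* in $L_\infty(J)$ and almost everywhere on the support of $\mu$.
\end{coro}

The proof in \cite{L2} computes $T$ on Cauchy kernels by contour integration, decomposes the space of invariant differentials, and identifies the weak* limits of subsequences of $\sigma_n$ by an extremal argument. Maps with $J=\hat\C$ are treated separately. We replace the contour integrals by a count of poles, and the decomposition and compactness arguments by one observation: off $K_n$, the field $\sigma_n$ is the phase of an orthogonal projection of $|\psi|/\psi$ (Lemma \ref{proj}).

Several ingredients are borrowed. The change of variables \eqref{cv1}, the use of Koebe's theorem in Proposition \ref{hol}, and the use of repelling cycles in Proposition \ref{sep} are as in \cite{L2}. Earlier versions of Proposition \ref{sep} are in \cite{L1}, \cite{Mak}, and locating the poles of a push-forward by integrability is standard in Thurston's theory \cite{DH}. Lemma \ref{proj} is an analogue of the convergence of ratios of Green functions along a transient Markov chain \cite{Do}, \cite{Hu}; we have not seen it applied to line fields.

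The statements are in Section \ref{MR} and their proofs in Sections \ref{TF} and \ref{PR}. Section \ref{APP}, which is not needed for these proofs, adds almost everywhere convergence.

\section{Rational maps with fundamental sets. Main results}\label{MR}

We use the normalizations of \cite{L2}. After a M\"obius conjugacy, one of the following holds:
\begin{itemize}
\item[(A)] $f$ is a polynomial;
\item[(B)] $\infty$ lies in a periodic component of $F$, and $a=f(\infty)$ is finite and is not a critical value;
\item[(C)] $J=\hat\C$, and $f$ fixes $0$, $1$ and $\infty$.
\end{itemize}
Put
$$\psi_z(x)=\frac1{x-z}\ \text{ in (A), (B)},\qquad \psi_z(x)=\frac{z(z-1)}{x(x-1)(x-z)}\ \text{ in (C)}.$$
Let $\cV$ be the set of finite critical values. The list $\cC$ of \emph{test functions} consists of the nonzero functions $\psi_v$, $v\in\cV$, together with $(x-a)^{-k}$, $k=1,2,3$, in case (B). All of them lie in $L_1(J)$.

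Let $S$ be the forward orbit $\{\infty,f(\infty),\dots\}$ in cases (A), (B), and $S=\{0,1,\infty\}$ in case (C). Let $\cN$ be the union of the periodic rotation domains, and
$$\Omega=\hat\C\setminus\overline{P\cup S\cup\cN}.$$
Then $f^{-1}(\Omega)\subset\Omega\subset\C$, and test functions have no poles in $\Omega$. Since $P$ contains the attracting and parabolic cycles and the boundaries of rotation domains \cite{Mi}, we have $\Omega\supset J\setminus(P\cup S)\supset K_n'$.

The next two statements contain Proposition 2.4, Theorem 2.1 and Theorem 5.1 of \cite{L2}. Let $H$ be the space of invariant $\nu\in L_\infty(J)$ that vanish on $K_{\pm\infty}$.

\begin{prop}\label{crit}
For every $\psi\in\cC$,
\begin{equation}\label{ell}
\ell_\psi:=\lim_{n\to\infty}\int_{D_n}|r_\psi|=\max\Big\{\Big|\int\nu\psi\Big|:\ \nu\in H,\ \|\nu\|_\infty\le1\Big\}.
\end{equation}
There is an invariant line field vanishing on $K_{\pm\infty}$ if and only if $\ell_\psi>0$ for some $\psi\in\cC$. Every weak* limit point $\nu$ of $(\sigma_n)$ satisfies $\nu\in H$, $\|\nu\|_\infty\le1$ and $\int\nu\psi=\ell_\psi$; in particular $\nu\ne0$ when $\ell_\psi>0$.
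\end{prop}

\begin{theorem}[Levin]\label{main}
Let $\mu$ be an ergodic invariant line field whose support $E$ is disjoint from $K_{\pm\infty}$. Then $\int\mu\psi\ne0$ for some $\psi\in\cC$. Take any such $\psi$ and rotate $\mu$ so that $\int\mu\psi>0$. Then $r$ is holomorphic in $\Omega$, and as $n\to\infty$:
\begin{enumerate}
\item $\one_E\sigma_n\to\mu$ weak* in $L_\infty(J)$;
\item $\int_{E\cap K_n'}|r|\to\int\mu\psi$ and $\int_{K_n'}\mu r\to\int\mu\psi$;
\item $\sigma_n\to\mu$ in measure on $E$. Equivalently, the functions $\Delta_n$, equal to $(\mu-\sigma)\circ f^j$ on $f^{-j}(K_n'\cap E)$, $j\ge0$, and to $0$ on $E\cap K_n$, tend to $0$ in measure on $E$.
\end{enumerate}
\end{theorem}

\section{Test functions and their resolvents}\label{TF}

For $\psi\in\cC$ let
$$s(x)=\sum_{j\ge0}\ \sum_{f^j(y)=x}\frac{|\psi(y)|}{|(f^j)'(y)|^2}$$
be the series $r$ with every term replaced by its modulus. Thus $s>0$ and $|r|\le s$. Let $W$ be wandering. Substituting $x=f^j(y)$ on each $f^{-j}(W)$ and summing over $j$ gives $\int_Ws=\int_{W^\sharp}|\psi|$. If this number is finite, the same substitution gives, for bounded $\alpha,\beta$ on $W$,
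\begin{align}
\int_{W^\sharp}\alpha^\sharp\,\psi&=\int_W\alpha\,r,\label{cv1}\\
\int_{W^\sharp}\alpha^\sharp\,\overline{\beta^\sharp}\,|\psi|&=\int_W\alpha\,\overline\beta\,s.\label{cv2}
\end{align}
This applies to every wandering subset of $J$.

\begin{prop}\label{hol}
For $\psi\in\cC$, the series $r$ converges absolutely and locally uniformly in $\Omega$. Hence $r$ is holomorphic there.
\end{prop}

\begin{proof}
Let $B=B(x_0,\rho)$ with $B(x_0,2\rho)\subset\Omega$. On $B$, the terms of $r$ are $t_g=(\psi\circ g)(g')^2$, where $g\colon B(x_0,2\rho)\to\Omega$ runs over the inverse branches of the iterates of $f$. These are univalent, so the theorems of Bieberbach and Koebe give $|g''/g'|\le4/\rho$ and $|g'/(g-b)|\le4/\rho$ on $B$, for every finite $b\notin\Omega$. Up to a constant, $\psi$ is a product of at most three factors $(x-b)^{-1}$ with such $b$. Thus $|t_g'/t_g|\le20/\rho$, and $\sup_B|t_g|\le e^{40}\inf_B|t_g|$.

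It therefore suffices that $s=\sum|t_g|$ be finite at one point of $B$. This holds if $B$ contains a wandering set $W$ of positive area with $\int_{W^\sharp}|\psi|<\infty$. If $B$ meets $J$, then $f^N(B)\supset J$ for some $N$, and we take $W=B\cap f^{-N}(K_1')$.

If $B\subset F$, then $x_0$ lies in a nonperiodic component of $F$ or in the basin of an attracting or parabolic cycle, which is contained in $P$. So a small disc $W$ about $x_0$ is wandering. By equicontinuity of the iterates at $\infty$ and $f(\infty)$, whose orbits stay away from $\overline B$, the set $W^\sharp$ omits a neighborhood of these points. Hence $\psi$ is integrable on it.
\end{proof}

\begin{prop}\label{sep}
If $\nu\in L_\infty(J)$ is invariant and $\int\nu\psi=0$ for all $\psi\in\cC$, then $\nu=0$.
\end{prop}

\begin{proof}
Let neither $z$ nor $f(z)$ belong to $\cV\cup\{0,1,\infty,f(\infty)\}$; this excludes finitely many $z$. We claim that the rational function
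$$q=T\psi_z-\frac{\psi_{f(z)}}{f'(z)}$$
is a linear combination of test functions.

Both terms have a simple pole at $f(z)$ with residue $1/f'(z)$. So the finite poles of $q$ lie in $\cV$, at $a$ in case (B), or at $0,1$ in case (C). Since $\int_U|T\psi_z|\le\int_{f^{-1}(U)}|\psi_z|$ for every set $U$, the function $q$ is integrable near each finite pole other than $a$, and these poles are therefore simple. The pole at $a$ has order at most three, because the preimage $y$ of $x$ near $\infty$ satisfies $|y|\asymp|x-a|^{-1}$ and $|f'(y)|\asymp|y|^{-2}$. Subtracting a combination of test functions from $q$, we get a function $q_0$ whose only possible finite poles are simple ones at $0,1$ in case (C).

In cases (A), (B), as $x\to\infty$ we have $f'(y)\to\infty$ at all preimages $y$ of $x$, while $\psi_z(y)$ stays bounded. So the polynomial $q_0$ vanishes at $\infty$. In case (C), $q_0$ is integrable on $\C$, hence is $O(x^{-3})$, and the polynomial $x(x-1)q_0$ vanishes at $\infty$. Thus $q_0=0$, as claimed.

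Now put $\xi(z)=\int\nu\psi_z$. By the standard properties of the Cauchy transform \cite[Chapter V]{Ah}, $\xi$ is continuous on $\C$ and $\bar\partial\xi=-\pi\nu$ in the sense of distributions. Since $\int\nu q=0$ and $\int\nu\,T\psi_z=\int\nu\psi_z$,
$$\xi(f(z))=f'(z)\,\xi(z)$$
for all but finitely many $z$. Hence $\xi$ vanishes on all but finitely many repelling cycles. These are dense in $J$, so $\xi=0$ on $J\cap\C$. In cases (A), (B), $\xi$ is also holomorphic off $J$ and vanishes at $\infty$, so the maximum principle applies. In all cases $\xi\equiv0$, and therefore $\nu=0$.
\end{proof}

\section{Proofs of the main results}\label{PR}

\subsection{The projections}
Fix $\psi\in\cC$. The measure $dm=|\psi|\,|dx|^2$ on $J$ is finite and has the same null sets as area, so convergence in $L_2(m)$ implies convergence in measure. Write $\langle\nu,\eta\rangle=\int\nu\overline\eta\,dm$, and let $\|\cdot\|$ be the corresponding norm. Define
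$$H_n=\{\nu\in L_\infty(J):\ f^*\nu=\nu\text{ off }f^{-1}(K_n),\ \ \nu=0\text{ on }f^{-1}(K_\infty)\}.$$
These spaces decrease, their intersection is $H$, and they are weak* closed because $f^*$ is an adjoint operator.

The sets $Z_n=K_n\setminus f^{-1}(K_\infty)$ decrease to the empty set, and $f^{-1}(K_n)\setminus f^{-1}(K_\infty)$ is the disjoint union of $D_n$ and $Z_n$. Almost every orbit starting in $J\setminus K_n$ enters $f^{-1}(K_n)$ through $K_n'$. Hence $H_n$ consists exactly of the functions $\alpha^\sharp+\one_{Z_n}\gamma$, where $\alpha$ is bounded on $D_n$ and $\gamma$ is bounded on $Z_n$. In particular it contains $\sigma_n$ and
$$\tau_n=\Big(\frac{\overline r}{s}\Big|_{D_n}\Big)^\sharp+\one_{Z_n}\frac{\overline\psi}{|\psi|}.$$
Note that $|\tau_n|\le1$, and that $\tau_n=|\tau_n|\,\sigma_n$ off $Z_n$.

\begin{lemma}\label{proj}
We have
\begin{equation}\label{key}
\langle\nu,\tau_n\rangle=\int\nu\psi\qquad\text{for all }\nu\in H_n;
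\end{equation}
that is, $\tau_n$ is the orthogonal projection of $|\psi|/\psi$ to $H_n$. The sequence $\tau_n$ converges in $L_2(m)$ to some $\tau\in H$, and $\langle\nu,\tau\rangle=\int\nu\psi$ for all $\nu\in H$.
\end{lemma}

\begin{proof}
For $\nu=\alpha^\sharp+\one_{Z_n}\gamma$, formulas \eqref{cv2} and \eqref{cv1} give
$$\langle\nu,\tau_n\rangle=\int_{D_n}\alpha\,\frac rs\,s+\int_{Z_n}\gamma\psi=\int\nu\psi.$$
For $k\ge n$ we have $\tau_k\in H_k\subset H_n$, so $\langle\tau_k,\tau_n\rangle=\int\tau_k\psi=\|\tau_k\|^2$. Therefore
$$\|\tau_n-\tau_k\|^2=\|\tau_n\|^2-\|\tau_k\|^2.$$
Thus $\|\tau_n\|$ decreases and $(\tau_n)$ is a Cauchy sequence. A uniformly bounded sequence that converges in measure also converges weak*, so the limit $\tau$ lies in every $H_n$. Finally, let $n\to\infty$ in \eqref{key}.
\end{proof}

\subsection{Proof of Proposition \ref{crit}}
By \eqref{cv1} and Lemma \ref{proj},
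$$\int_{D_n}|r|=\int\sigma_n\psi=\langle\sigma_n,\tau_n\rangle=\int_{J\setminus Z_n}|\tau_n|\,dm\ \longrightarrow\ \int|\tau|\,dm.$$
The limit is the maximum of $|\langle\nu,\tau\rangle|=|\int\nu\psi|$ over $\nu\in H$ with $\|\nu\|_\infty\le1$. It is attained at $\tau/|\tau|$, defined to be $0$ where $\tau=0$. This proves \eqref{ell}.

If $\ell_\psi>0$, then $\tau/|\tau|$ is an invariant line field in $H$. Conversely, if $H$ contains a line field, then $\ell_\psi>0$ for some $\psi\in\cC$ by \eqref{ell} and Proposition \ref{sep}. A weak* limit point $\nu$ of $(\sigma_n)$ lies in every $H_n$, has $\|\nu\|_\infty\le1$, and satisfies $\int\nu\psi=\lim\int\sigma_n\psi=\ell_\psi$. \qed

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{sep} provides $\psi$, and Proposition \ref{hol} shows that $r$ is holomorphic.

Since $\mu$ and $\tau$ are invariant, $(\overline\mu\tau)\circ f=\overline\mu\tau$. By ergodicity, $\tau=t\mu$ on $E$ for a constant $t$. As $\mu\in H$, we get $\overline t\,m(E)=\langle\mu,\tau\rangle=\int\mu\psi>0$, so $t>0$. On $E\setminus K_n$ we have $\tau_n=|\tau_n|\sigma_n$, and therefore
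\begin{equation}\label{phase}
t\,|\sigma_n-\mu|\le\big|t-|\tau_n|\big|+|\tau_n-t\mu|\le2\,|\tau_n-\tau|.
\end{equation}
The sets $E\cap K_n$ decrease to the empty set, so Lemma \ref{proj} gives $\sigma_n\to\mu$ in measure on $E$. By invariance of $\mu$, $|\Delta_n|=|\sigma_n-\mu|$ on $E\setminus K_n$. This proves (3), and (1) follows by dominated convergence. Since $E$ is completely invariant and $E\cap K_n'=E\cap D_n$, formula \eqref{cv1} gives
$$\int_{E\cap K_n'}|r|=\int_E\sigma_n\psi\to\int\mu\psi,\qquad \int_{K_n'}\mu r=\int_{E\setminus K_n}\mu\psi\to\int\mu\psi,$$
which is (2). \qed

\begin{remark}
Conclusions (1)--(3) hold for every $\psi\in L_1(J)$ with $\int\mu\psi>0$, as in \cite[Corollary 2.5]{L2}; the function $r$ is then defined almost everywhere on each $K_n'$. It is enough to replace $|\psi|$, in \eqref{cv2} and in the definitions of $s$, $m$ and $\tau_n$, by a strictly positive integrable function $w\ge|\psi|$.
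\end{remark}

\section{An application}\label{APP}

On the support of $\mu$ the projections are conditional expectations. This improves the mode of convergence obtained in \cite{L2}.

\begin{theorem}\label{ae}
In Theorem \ref{main}, $\sigma_n\to\mu$ and $\Delta_n\to0$ almost everywhere on $E$.
\end{theorem}

\begin{proof}
We use L\'evy's downward theorem \cite[\S14.4]{Wi}: on a finite measure space, the conditional expectations of an integrable function with respect to a decreasing sequence of $\sigma$-algebras converge almost everywhere.

Let $\cF_n$ consist of the sets $A\subset E$ with $\one_A\circ f=\one_A$ almost everywhere on $E\setminus f^{-1}(K_n)$. These $\sigma$-algebras decrease, and $\mu\overline{\tau_n}$ is $\cF_n$-measurable. For $A\in\cF_n$ we have $\one_A\mu\in H_n$, so \eqref{key} reads
$$\int_A\mu\overline{\tau_n}\,dm=\int_A\frac{\mu\psi}{|\psi|}\,dm.$$
Thus $\mu\overline{\tau_n}$ is the conditional expectation of $\mu\psi/|\psi|$ on $(E,m)$ with respect to $\cF_n$. Hence $\tau_n$ converges almost everywhere on $E$, necessarily to $\tau$. Every point of $E$ lies outside $K_n$ for large $n$, and \eqref{phase} finishes the proof.
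\end{proof}

\begin{proof}[Proof of Corollary \ref{quad}]
Here $\cC=\{\psi\}$, so the statements about the existence and positivity of $\ell$ are part of Proposition \ref{crit}. Suppose that $\mu$ exists. By Proposition \ref{sep}, the functional $\nu\mapsto\int\nu\psi$ is injective on $H$. So $H=\C\mu$, and we may assume $\int\mu\psi>0$. The field $\mu$ is ergodic, since its restriction to any completely invariant set lies in $H$. Now \eqref{ell} gives $\ell=\int\mu\psi$. By Proposition \ref{crit}, $\mu$ is the only weak* limit point of the bounded sequence $(\sigma_n)$, and hence is its limit. Almost everywhere convergence is Theorem \ref{ae}.
\end{proof}

\end{document}
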